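\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={5.58in,8.5in},centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Algebraic curves in efficient bridge position in $\CP^1\times\CP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Islambouli, Karimi, Lambert-Cole, and Meier proved that, up to isotopy, the toric 4--section of $\CP^1\times\CP^1$ cuts each smooth complex curve into four trivial disks.
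We give a short proof of their theorem by writing down algebraic curves that are in this position already.
In positive genus, the curves are defined by polynomials with four terms.
We also read off their shadow diagrams.
\end{abstract}

\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK} cut a 4--manifold into three standard pieces, and the bridge trisections of Meier and Zupan~\cite{MZ17,MZ18} do the same for an embedded surface.
Lambert-Cole and Meier~\cite{LM} found that a complex curve in $\CP^2$ can be isotoped to meet each piece of the genus one trisection in just one disk.
The manifold $\CP^1\times\CP^1$ has no genus one trisection, but it has a genus one 4--section in the sense of Islambouli and Naylor~\cite{IN}, whose sectors are the four products of hemispheres.

The purpose of this paper is to give a simpler proof of the main theorem of Islambouli, Karimi, Lambert-Cole, and Meier~\cite[Theorem~3.4]{IKLM}, which is the first assertion below.
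The second assertion is a by-product.

\begin{maintheorem}
Each smooth complex curve in $\CP^1\times\CP^1$ is isotopic to a surface in efficient bridge position with respect to the genus one 4--section $\mathfrak M$.
If the curve has bidegree $(p,q)$ with $p,q\geq1$, then the isotopy can be chosen to pass through smooth complex curves, and the bridge number is $(p-1)(q-1)+1$.
\end{maintheorem}

The word \emph{efficient} refers to there being one disk in each sector.
Such a surface is connected, so curves are understood to be connected.
This excludes only unions of two or more parallel fibers.

The proof in~\cite{IKLM} starts from a nodal union of two spheres, each meeting the central torus in a circle.
Every node is replaced by a Hopf band adapted to the four sectors, a further isotopy makes the result transverse to the torus, and the disks and tangles are followed through both modifications.
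We avoid all of these steps by using the smooth curve
\[
x(1+x^my)=y^n(1-x^my),\qquad m=p-1,\quad n=q-1,
\]
which needs no modification when $p,q\geq2$.
By symmetry, there is only one disk and one tangle to examine.
The disk is trivial because one sign check lets us deform the equation to $x=y^n$.
The tangle is trivial because it is a graph over disjoint arcs in the torus.
The remaining bidegrees, where the nodal model also degenerates, are represented by graphs of maps between spheres and are treated directly.
The proof, given in Section~\ref{sec:curves}, relies only on isotopy extension and on the connectedness of the space of smooth curves of a given bidegree.

Several of the ideas have appeared before.
The closest result is due to Zupan~\cite[Theorem~1.5]{Zup}, who showed that the curves $z_1z_2^{d-1}+z_2z_3^{d-1}+z_3z_1^{d-1}=0$ are in efficient bridge position in $\CP^2$; our curves are the analogues of his.
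The reduction to one curve in each bidegree is as in~\cite{IKLM}, and the two spheres used there are level sets of the monomials $x^my$ and $y^n/x$ that we take as coordinates.
Our Newton polygon is a parallelogram, and the device of reducing such a curve to the case of the unit square appears in the work of Ueda and Yamazaki on coamoebas~\cite[Section~2]{UY}.
Finally, the function $\gamma$ in Lemma~\ref{lem:disk} is a form of the logarithmic Gauss map; see~\cite{Mik}.

\section{The toric 4--section and bridge position}
\label{sec:multi}

We write $X=\CP^1\times\CP^1$, with coordinates $x,y\in\C\cup\{\infty\}$.
A curve has \emph{bidegree} $(p,q)$ if its bihomogeneous equation has degree $p$ in the first factor and $q$ in the second.
The toric 4--section $\mathfrak M$ of $X$ has sectors
\begin{align*}
Z_1&=\{|x|\leq1,\ |y|\leq1\}, & Z_2&=\{|x|\geq1,\ |y|\leq1\},\\
Z_3&=\{|x|\geq1,\ |y|\geq1\}, & Z_4&=\{|x|\leq1,\ |y|\geq1\}.
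\end{align*}
With indices modulo 4, the intersections $H_i=Z_{i-1}\cap Z_i$ are solid tori with common boundary $\Sigma=\{|x|=|y|=1\}$.
In particular, $H_1=\{|x|\leq1,\ |y|=1\}$.

Each sector has a corner along $\Sigma$.
We round it by replacing the corner of the corresponding region of the $(|x|,|y|)$--plane with a small convex arc.
A surface meets $Z_i$ in a \emph{trivial disk} if, after any sufficiently small rounding, the resulting pair is diffeomorphic to the standard pair $(B^4,B^2)$.
A collection of $b$ properly embedded arcs in $H_i$ is a \emph{trivial $b$--strand tangle} if they cobound disjoint embedded disks with $b$ arcs in $\Sigma$, called \emph{shadows}.

\begin{definition}[\cite{MZ18,IKLM}]
A closed surface $\Kk\subset X$, transverse to $\Sigma$ and to the $H_i$, is in \emph{efficient $b$--bridge position} if each $\Kk\cap Z_i$ is a trivial disk and each $\Kk\cap H_i$ is a trivial $b$--strand tangle.
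\end{definition}

We will recognize trivial disks by deforming them, so we record the form of isotopy extension that we need.
A vector at a point of $\partial Z_1$ is \emph{outward} if each of the functions $|x|$, $|y|$ that equals 1 at that point has positive derivative along it.
A surface \emph{exits} $Z_1$ if it has an outward tangent vector at each of its points in $\partial Z_1$.
Surfaces $\Ss_t$, $t\in[0,1]$, form a \emph{smooth family near $Z_1$} if, for some neighborhood $U$ of $Z_1$, their trace in $U\times[0,1]$ is a properly embedded submanifold on which $t$ is a submersion.

\begin{lemma}
\label{lem:deform}
Let $\Ss_t$ be a smooth family of surfaces near $Z_1$, all of which exit $Z_1$.
If $\Ss_0\cap Z_1$ is a trivial disk, then so is $\Ss_1\cap Z_1$.
\end{lemma}

\begin{proof}
By compactness, $\Sigma$ has a neighborhood in which every point of every $\Ss_t$ has a tangent vector on which $d|x|$ and $d|y|$ are both positive.
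Round the corner inside this neighborhood to obtain a ball $B$.
The conormal to the rounded part of $\partial B$ is a convex combination of $d|x|$ and $d|y|$, so every $\Ss_t$ is transverse to $\partial B$.
Hence $\partial/\partial t$ lifts to a vector field on $B\times[0,1]$ tangent to both $\partial B\times[0,1]$ and the trace of the family.
Its flow carries $(B,\Ss_0\cap B)$ to $(B,\Ss_1\cap B)$.
\end{proof}

For example, the curve $x=y^n$ meets $Z_1$ in a trivial disk for every $n\geq 1$.
Indeed, it is joined to $x=0$ by the curves $x=ty^n$, which have the outward tangent vector $(nx,y)$.

\section{Bridge position for explicit curves in \texorpdfstring{$\CP^1\times\CP^1$}{CP1xCP1}}
\label{sec:curves}

In this section, we prove Theorem~\ref{thm:main}.
First, we introduce the four-term curves and their symmetry.
Next, we show that they are in efficient bridge position.
Finally, we deal with the curves of genus zero and assemble the proof.

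\subsection{The complex curves \texorpdfstring{$\Ww_{m,n}$}{W(m,n)}}

Fix $m,n\geq1$, and put $b=mn+1$.
Let $\Ww_{m,n}\subset X$ be the curve of bidegree $(m+1,n+1)$ defined by
\[
f_{m,n}=x+x^{m+1}y-y^n+x^my^{n+1}.
\]
Choose $\zeta\in\C$ with $\zeta^b=-1$, and define the \emph{quarter turn} $R(x,y)=(\zeta y,\ \zeta^{-n}x^{-1})$.
This is an automorphism of $X$.
Since $\zeta^{-mn}=-\zeta$, we have
\[
f_{n,m}\circ R=\zeta\left(y+x^{-1}y^{n+1}+x^{-m}-x^{-m-1}y^n\right)=\zeta x^{-m-1}f_{m,n}.
\]
The factor $x^{-m-1}$ disappears on homogenizing.
Thus,
\begin{equation}
\label{eq:symmetry}
R(\Ww_{m,n})=\Ww_{n,m},\qquad R(Z_i)=Z_{i-1},\qquad R(H_i)=H_{i-1},
\end{equation}
and it is enough to study $Z_1$ and $H_1$.

We do so using the monomials
\[
u=x^my,\qquad v=y^n/x.
\]
Their matrix of exponents has determinant $b$.
So $(u,v)$ are local coordinates on $(\C^*)^2$, and they define a $b$--fold covering $\pi\colon\Sigma\to S^1\times S^1$.
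Note that
\begin{equation}
\label{eq:inverse}
x^b=u^n/v,\qquad y^b=uv^m.
\end{equation}
In these coordinates, $\Ww_{m,n}$ is the graph of the Cayley transform $v=(1+u)/(1-u)$, which takes the unit disk to the right half-plane.

\subsection{The disks and the tangles}

\begin{lemma}
\label{lem:disk}
The curve $\Ww_{m,n}$ is nonsingular along $Z_1$, exits $Z_1$, and meets $Z_1$ in a trivial disk.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $\Ss_t$ be the zero set of
\[
F_t=x(1+tu)-y^n(1-tu).
\]
Then $\Ss_1$ is the affine part of $\Ww_{m,n}$, and $\Ss_0$ is the curve $x=y^n$.
By Lemma~\ref{lem:deform} and the example after it, it suffices to show that $dF_t\neq0$ on $\Ss_t\cap Z_1$ and that $\Ss_t$ exits $Z_1$.

Consider a point of $\Ss_t\cap Z_1$.
If $xy=0$, then $u=0$ and $x=y^n$, so the point is the origin, where $\partial F_t/\partial x=1$.
Otherwise, we can write $F_t/x=(1+tu)-v(1-tu)$.
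Since this vanishes and $v\neq0$, we have $tu\neq\pm1$.
Therefore $dF_t\neq0$, and $\Ss_t$ is locally the graph
\[
v=\frac{1+tu}{1-tu}.
\]
In particular, $\re v\geq0$, because $|tu|\leq1$.
Differentiating along $\Ss_t$ gives
\begin{equation}
\label{eq:gamma}
\frac{dv}{v}=\gamma\,\frac{du}{u},\qquad\text{where}\quad
\gamma=\frac{2tu}{1-t^2u^2}=\frac12\left(v-\frac1v\right).
\end{equation}
Observe that $\re\gamma=\frac12(1-|v|^{-2})\re v$.
Let $\xi$ be the tangent vector to $\Ss_t$ with $du(\xi)=bu$.
By~\eqref{eq:inverse} and~\eqref{eq:gamma},
\[
d\log|x|(\xi)=n-\re\gamma,\qquad d\log|y|(\xi)=1+m\re\gamma.
\]
If $|x|=1$, then $|v|=|y|^n\leq1$, so $\re\gamma\leq0$ and the first derivative is positive.
If $|y|=1$, then $|v|=1/|x|\geq1$, so $\re\gamma\geq0$ and the second is positive.
Thus, $\xi$ is outward at every point of $\Ss_t\cap\partial Z_1$.
\end{proof}

\begin{lemma}
\label{lem:tangle}
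The curve $\Ww_{m,n}$ meets $H_1$ in a trivial $b$--strand tangle, and it is transverse to $H_1$ and to $\Sigma$.
\end{lemma}

\begin{proof}
Since $f_{m,n}(0,y)=-y^n$, the curve misses the core of $H_1$.
Identify the complement of the core with $\Sigma\times[0,\infty)$ by writing its points as $(e^{-s}x_0,y)$, with $(x_0,y)\in\Sigma$ and $s\geq0$.
If $\pi(x_0,y)=(e^{i\theta},e^{i\phi})$, then $u=e^{-ms+i\theta}$ and $v=e^{s+i\phi}$.

We solve $v=(1+u)/(1-u)$ by comparing moduli and arguments.
The moduli agree when
\[
e^{2s}=\frac{\cosh(ms)+\cos\theta}{\cosh(ms)-\cos\theta},
\qquad\text{that is, when}\quad
\cos\theta=\cosh(ms)\tanh(s).
\]
The function $\cosh(ms)\tanh(s)$ has positive derivative and maps $[0,\infty)$ onto itself.
So the solutions are $s=s(\theta)$, for $\theta\in[-\frac\pi2,\frac\pi2]$, where $s(\theta)$ is smooth and vanishes exactly at the two endpoints.
Comparing arguments then determines $\phi$ as a smooth function $\phi(\theta)$.

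The points $(e^{i\theta},e^{i\phi(\theta)})$ form an embedded arc in $S^1\times S^1$, whose preimage under $\pi$ is a union $\mathfrak a_1$ of $b$ disjoint embedded arcs in $\Sigma$.
We have shown that $\Ww_{m,n}\cap H_1$ is the graph in $\Sigma\times[0,\infty)$ of a function on $\mathfrak a_1$ that vanishes exactly on $\partial\mathfrak a_1$.
The region under this graph consists of $b$ disjoint disks, so the tangle is trivial, with shadows $\mathfrak a_1$.

The curve is transverse to $H_1$ because it exits $Z_1$.
At its points on $\Sigma$, we have $u=v=\pm i$, so $dv/v=\pm i\,du/u$ by~\eqref{eq:gamma}.
Hence $d\log|u|$ and $d\log|v|$ are independent on its tangent plane.
By~\eqref{eq:inverse}, so are $d\log|x|$ and $d\log|y|$, which means that the curve is transverse to $\Sigma$.
\end{proof}

\begin{proposition}
\label{prop:positive}
For $m,n\geq1$, the curve $\Ww_{m,n}$ is smooth and is in efficient $(mn+1)$--bridge position.
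\end{proposition}

\begin{proof}
By~\eqref{eq:symmetry}, a composition of quarter turns takes $(Z_i,H_i)$ to $(Z_1,H_1)$ and takes $\Ww_{m,n}$ to either $\Ww_{m,n}$ or $\Ww_{n,m}$.
Lemmas~\ref{lem:disk} and~\ref{lem:tangle} apply to both curves.
\end{proof}

\subsection{The curves of genus zero}

For $k\geq0$, let $\Gg_k\subset X$ be the graph
\[
x=h_k\left(\frac{1-y}{1+y}\right),\qquad\text{where}\quad
h_k(z)=\begin{cases}z^k&\text{if }k\geq1,\\ |z|^2&\text{if }k=0.\end{cases}
\]
For $k\geq1$, this is a smooth complex curve of bidegree $(1,k)$.
The smooth map $h_0\colon\CP^1\to\CP^1$ is not surjective, so it is smoothly homotopic to a constant.
Taking graphs shows that $\Gg_0$ is isotopic to a curve $\{x=c\}$ of bidegree $(1,0)$.

\begin{lemma}
\label{lem:spheres}
Each sphere $\Gg_k$ is in efficient 1--bridge position.
\end{lemma}

\begin{proof}
The maps $(x,y)\mapsto(1/x,-y)$ and $(x,y)\mapsto((-1)^kx,1/y)$ preserve $\Gg_k$, so we need only consider $H_1$, $H_2$, and $Z_1$.
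Use $y$ as a coordinate on $\Gg_k$.
The loci $|x|=1$ and $|y|=1$ are the extended imaginary axis and the unit circle.
These are regular level sets and cross transversely, which gives the required transversality.
Moreover, $\Gg_k\cap H_1$ is a single arc, on which $x\in i^k[-1,1]$, and $\Gg_k\cap H_2$ is a single arc, on which $y\in i[-1,1]$.
Each arc thus lies in a boundary-parallel annulus $(\text{diameter})\times S^1$ of its solid torus, so it is trivial.

The graphs $x=h_k\bigl(t(1-y)/(1+ty)\bigr)$, for $t\in[0,1]$, form a smooth family near $Z_1$ joining $\{x=0\}$ to $\Gg_k$.
For $t>0$, the part of the graph in $Z_1$ lies over the intersection of the disk $|y|\leq1$ with the half-plane $|y-1|\leq|y+1/t|$, whose edge is the regular level set $|x|=1$.
Both the disk and the half-plane contain $y=\frac12$ in their interiors, so the direction pointing away from $\frac12$ lifts to an outward tangent vector.
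By Lemma~\ref{lem:deform}, $\Gg_k\cap Z_1$ is a trivial disk.
\end{proof}

We now have a model in every bidegree, and the main theorem follows.

\begin{theorem}
\label{thm:main}
Each smooth complex curve in $\CP^1\times\CP^1$ is isotopic to a surface in efficient bridge position with respect to the genus one 4--section $\mathfrak M$.
If the curve has bidegree $(p,q)$ with $p,q\geq1$, then the isotopy can be chosen to pass through smooth complex curves, and the bridge number is $(p-1)(q-1)+1$.
\end{theorem}

\begin{proof}
The singular curves of bidegree $(p,q)$ form a proper algebraic subset of the complex projective space of all curves of that bidegree.
Its complement is path-connected, and a smooth path in the complement extends to an ambient isotopy.
So it suffices to treat one smooth curve of each bidegree.
Exchanging $x$ and $y$ permutes the pieces of $\mathfrak M$, so we may also exchange $p$ and $q$.

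If $p,q\geq2$, apply Proposition~\ref{prop:positive} to $\Ww_{p-1,q-1}$.
A smooth curve of bidegree $(p,0)$ consists of $p$ disjoint fibers, so it is connected only if $p=1$.
This leaves the bidegrees $(1,k)$ with $k\geq0$, which are covered by Lemma~\ref{lem:spheres}.
All of the models except $\Gg_0$ are complex curves and have the stated bridge number.
\end{proof}

The hypothesis $p,q\geq1$ in the second assertion is needed, since a fiber $\{x=c\}$ either misses two sectors or meets $\Sigma$ in a circle.

\subsection{A shadow diagram for \texorpdfstring{$\Ww_{m,n}$}{W(m,n)}}

The proof of Lemma~\ref{lem:tangle} also identifies the shadows $\mathfrak a_i$ of the four tangles.

\begin{proposition}
For $p,q\geq2$, the shadows of $\Ww_{p-1,q-1}$ in $\Sigma$ can be chosen so that
\[
\mathfrak a_1\cup\mathfrak a_3=\{x^p=y^{q-2}\},\qquad
\mathfrak a_2\cup\mathfrak a_4=\{x^{p-2}y^q=-1\}.
\]
\end{proposition}

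\begin{proof}
Since $\re v\geq0$ on $\Ww_{m,n}\cap H_1$, we may take $\phi(\theta)\in[-\frac\pi2,\frac\pi2]$, and then $\phi(\pm\frac\pi2)=\pm\frac\pi2$.
Linear interpolation from $\phi(\theta)$ to $\theta$ lifts to an isotopy of $\mathfrak a_1$, relative to $\Ww_{m,n}\cap\Sigma$, onto $\{u=v,\ \re u\geq0\}$.
The quarter turn pulls back the monomials $(u,v)$ of $\Ww_{n,m}$ to $(v,-1/u)$.
Applying it repeatedly gives
\begin{gather*}
\mathfrak a_2=\{uv=-1,\ \re v\geq0\},\qquad
\mathfrak a_3=\{u=v,\ \re u\leq0\},\\
\mathfrak a_4=\{uv=-1,\ \re v\leq0\}.
\end{gather*}
Now substitute $u=x^{p-1}y$ and $v=y^{q-1}/x$.
\end{proof}

These two families of lines have classes $(q-2,p)$ and $(-q,p-2)$ on $\Sigma$.
We therefore recover the tiling by parallelograms of~\cite[Proposition~3.5]{IKLM}, where the roles of $p$ and $q$ are reversed.

\end{document}
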